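\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\title{Beilinson Monads on General Hypersurfaces\\ and a Conjecture of Brown and Walker}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brown and Walker conjectured that the Beilinson monad of a nonzero complex of sheaves on a smooth non-Fano hypersurface of $\PP^n$ has total rank at least $2^{\lfloor n/2\rfloor+1}$. We prove this, in every dimension and characteristic, for a general hypersurface whose degree exceeds a linear function of $n$. In characteristic zero, degree $96n$ is enough. We also show that on a general hypersurface of large degree the least rank is exactly $2^n$, attained only by points.
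\end{abstract}

\section*{Introduction}

Let $k$ be an algebraically closed field, $n\geq 2$ and $e=\lfloor n/2\rfloor$. By a theorem of Beilinson (see \cite{Be}), every object $\K$ of the bounded derived category $D^b(\PP^n)$ is represented by a minimal complex
$$\cdots\to\B^{-1}\to\B^0\to\B^1\to\cdots$$
whose terms are sums of the line bundles $\sO,\sO(-1),\dots,\sO(-n)$. We call it the Beilinson monad of $\K$. Its total rank is
$$\rho(\K)=\sum_{j=0}^n\sum_{p}\dim\mathbb H^p(\PP^n,\K\otimes\Omega^j(j)).$$
For a hypersurface $i:X\hookrightarrow\PP^n$ and $\C\in D^b(X)$ we write $\rho(\C)=\rho(i_*\C)$.

Buchweitz, Greuel and Schreyer predicted that a nontrivial matrix factorization of the equation of a smooth $X$ has total rank at least $2^{e+1}$ (see \cite{BGS}). From this Brown and Walker were led to the following statement (\cite{BW}, Conjecture 1.3).

\medskip\noindent
{\bf Conjecture.} {\it If $X\subset\PP^n$ is a smooth hypersurface of degree $d\geq n+1$, then every nonzero $\C\in D^b(X)$ satisfies}
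\begin{equation}\label{bw}
\rho(\C)\geq 2^{e+1}.
\end{equation}

They checked it for points and for $\sO_X$, and gave examples with equality. They also proved that it follows from the graded form of the prediction above, and is equivalent to it when $d=n+1$. Erman proved that prediction for generic polynomials of fixed degree and strength in sufficiently many variables (see \cite{Er}). Those polynomials define singular hypersurfaces, so his theorem does not apply here.

Our main result is the following:

\medskip\noindent
{\it The conjecture holds for a general hypersurface of degree $d\geq 96n$ in characteristic zero, and of degree $d\geq 2^{19}n$ in any characteristic.}

\medskip\noindent
Here ``general'' refers to one dense Zariski open set of equations, which works for all $\C$ at once. We also prove that:
\begin{enumerate}
\item For coherent sheaves on a general hypersurface in characteristic zero, $d\geq 6n$ is enough.
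\item For each $\gamma$ with $1<\gamma<2$ there is a constant $\kappa$ such that $\rho(\C)\geq\gamma^n$ on a general hypersurface of degree $d\geq\kappa n$. If $d\geq 16^n$, the least value of $\rho$ is exactly $2^n$.
\item On every smooth hypersurface of degree $d\geq 8^n$, (\ref{bw}) holds for all nonzero sheaves, and in characteristic $2$ for all nonzero complexes.
\end{enumerate}
We do not prove the conjecture in full. In particular the case $d=n+1$ remains open.

A natural attempt is to localize the monad at a generic point of the support and to use the total rank theorem of Walker \cite{Wa}, or that of VandeBogert \cite{Va} in characteristic $2$. This gives too little when the support is large. Moreover, outside characteristic $2$ the local bound is false for complexes, by the examples of Iyengar and Walker \cite{IW}. We use two global estimates instead.

In the first section we bound $\rho$ when the support is small, using that only $n+1$ twists occur in the monad. In the second section we bound $\rho$ when the support is large, using that the monad must deform with the hypersurface. In the last section we show that the two estimates together cover every case.

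\section{Monads with Small Support}

We write $h(Y,-)$ for the sum of the dimensions of all the hypercohomology groups of a complex on $Y$.

Beilinson's theorem says that $D^b(\PP^n)$ is equivalent to the homotopy category of bounded complexes of finite sums of $\sO(-a)$, $0\leq a\leq n$. After removing contractible summands, such a complex $\B$ is minimal: its differential has no nonzero constant entries. For $0\leq a,j\leq n$, Bott's formula gives $h(\PP^n,\Omega^j(j-a))=1$ if $a=j$, and $0$ otherwise. So, if $\B$ represents $\K$, the bundle $\sO(-j)$ occurs in $\B$ exactly $h(\PP^n,\K\otimes\Omega^j(j))$ times, and $\B$ has total rank $\rho(\K)$. The support of $\K$ is the set of points at which the fibre of $\B$ is not exact.

\begin{remark}\label{points}
If $\K$ has finite support, each $\Omega^j(j)$ is trivial near that support. Hence $\rho(\K)$ is $2^n$ times the total length of the cohomology sheaves of $\K$.
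\end{remark}

For $0\leq m\leq n-1$ we put
$$T(n,m)=\frac{(2n-2m-1)\,(2n-m-1)!\,m!}{(n!)^2}
=\frac{2n-2m-1}{2n-m}\cdot\frac{\binom{2n}{n}}{\binom{2n}{m}}.$$

\begin{theorem}\label{small}
Let $\K\in D^b(\PP^n)$ be nonzero, with support of dimension $m\leq n-1$. Then
$$(\rho(\K)-1)^2\geq T(n,m).$$
If $n$ is even, then $(\rho(\K)-1)^2\geq 2\,T(n,m)$.
\end{theorem}

We begin with a lemma. It is an instance of the pairing between free complexes and supernatural bundles due to Eisenbud and Schreyer, and to Eisenbud and Erman (see \cite{ES} and \cite{EE}). We give a direct proof.

\begin{lemma}\label{pairing}
Let $\K$ be as in the theorem and $s=n-m-1$. For every real polynomial $q$ of degree $s$ with only real roots,
$$|q(0)|\leq(\rho(\K)-1)\max_{j\in\{1,\dots,n\}}|q(j)|.$$
\end{lemma}

\begin{proof}
Let $\B$ be the Beilinson monad of $\K$, twisted so that its most positive summand is $\sO$. By minimality, the summands $\sO$ form a nonzero subcomplex $\B'$ with zero differential. The quotient $\B''$ has at most $\rho(\K)-1$ summands, each of the form $\sO(-j)$ with $1\leq j\leq n$.

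Choose a linear space $L\simeq\PP^s$ disjoint from the support, and let $Y=(\PP^1)^s$. For each $N\geq1$ there is a morphism $\varphi:Y\to L$ with $\varphi^*\sO(1)=\sO(N,\dots,N)$: raise the coordinates of each factor to the $N$-th power, and then multiply binary linear forms. The complex $\B_{|L}$ is a bounded exact complex of vector bundles, so $\varphi^*\B$ is exact.

We may assume $q(t)=\prod_{i=1}^s(t-z_i)$. Put
$$\M=\sO(\lfloor Nz_1\rfloor-1,\dots,\lfloor Nz_s\rfloor-1).$$
Since $h(\PP^1,\sO(a))=|a+1|$, the K\"unneth formula gives
$$h(Y,\M\otimes\varphi^*\sO(-j))=\prod_{i=1}^s\bigl|\lfloor Nz_i\rfloor-Nj\bigr|=N^s|q(j)|+o(N^s).$$
By exactness, $\M\otimes\varphi^*\B'$ and $\M\otimes\varphi^*\B''$ have the same hypercohomology up to a shift. Therefore
\begin{align*}
h(Y,\M)&\leq h(Y,\M\otimes\varphi^*\B')=h(Y,\M\otimes\varphi^*\B'')\\
&\leq(\rho(\K)-1)\max_{1\leq j\leq n}h(Y,\M\otimes\varphi^*\sO(-j)).
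\end{align*}
Now divide by $N^s$ and let $N$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
We use Chebyshev's discrete orthogonal polynomials (see \cite{Sz}, \S2.8). If $\Delta$ is the forward difference operator, the polynomials
$$t_s(x)=s!\,\Delta^s\left[\binom{x}{s}\binom{x-n}{s}\right],\qquad 0\leq s\leq n-1,$$
have degree $s$, are orthogonal on $\{0,\dots,n-1\}$, and satisfy
$$\sum_{x=0}^{n-1}t_s(x)^2=\frac{(n+s)!}{(2s+1)\,(n-s-1)!}.$$
By orthogonality, their roots are real and $t_s(n-1-x)=(-1)^st_s(x)$. The polynomial in brackets vanishes at $0,\dots,s-1$. So only one term of the difference survives at $x=-1$, and
$$|t_s(-1)|=\frac{(n+s)!}{n!}.$$

Take $s=n-m-1$ and $q(t)=t_s(t-1)$. Then
$$q(0)^2=T(n,m)\sum_{j=1}^nq(j)^2.$$
The sum is at least $\max_j q(j)^2$. If $n$ is even, it is at least twice this maximum, because $j\mapsto n+1-j$ has no fixed point. Lemma \ref{pairing} gives both inequalities.
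\end{proof}

\begin{corollary}\label{third}
If $\K\neq0$ has support of dimension $m<e/3$, then $\rho(\K)\geq2^{e+1}$.
\end{corollary}

\begin{proof}
For $m=0$ this follows from Remark \ref{points}. Otherwise $m\geq1$ and $n\geq6m+2$. By Theorem \ref{small} it is enough, for either parity of $n$, to show that
$$T(n,m)\geq2^{n+1}.$$
Since $2n-m\geq\frac32(n+1)$, we have
$$\frac{T(n+1,m)}{T(n,m)}\geq\frac{(2n-m)(2n-m+1)}{(n+1)^2}>2.$$
So we may assume $n=6m+2$, and we use induction on $m$. First, $T(8,1)=697.125>2^9$. Next,
$$\frac{T(6m+8,m+1)}{T(6m+2,m)}\geq
\frac{(m+1)\prod_{i=4}^{14}(11m+i)}{\prod_{j=3}^{8}(6m+j)^2}
=\frac16\prod_{i=4}^{14}\frac{11m+i}{6m+j_i},$$
where $(j_4,\dots,j_{14})=(3,3,4,4,5,5,6,7,7,8,8)$. Each of the eleven fractions increases with $m$, since $11j_i>6i$. At $m=1$ their product exceeds $456$. Hence the ratio exceeds $76>2^6$.
\end{proof}

\begin{remark}
Similar extremal problems for polynomials are used by Borwein, Erd\'elyi and K\'os to bound the multiplicity of a root at $1$ (see \cite{BEK}). We cannot simply apply such bounds to the class of $\K$ in $K_0(\PP^n)$, since that class may be zero. Lemma \ref{pairing} is not affected by this cancellation.
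\end{remark}

\section{Monads on a General Hypersurface}

In this section $S=k[x_0,\dots,x_n]$ and $X$ is defined by $f\in S_d$. For an irreducible variety $Z\subset\PP^n$, we denote by $H_Z$ the Hilbert function of $S/I_Z$.

\begin{theorem}\label{large}
For all $n$ and $d$ there is a dense open set $U\subset S_d$ with the following property. Let $f\in U$, and let $\C\in D^b(X)$ have support of dimension $m\geq1$.
\begin{enumerate}
\item In any characteristic,
$$\rho(\C)^2\binom{2n}{n}\geq4\binom{d+m}{m}.$$
\item In characteristic zero, if $t\geq1$ and $1\leq l\leq m$ are integers with $tn+(t-1)l\leq d$, then
$$\rho(\C)^2\geq4\,t^l.$$
\end{enumerate}
\end{theorem}

We need two lemmas. The first one turns the condition of coming from $X$ into a matrix equation.

\begin{lemma}\label{homotopy}
Let $\C\in D^b(X)$ and let $(\B,\partial)$ be the Beilinson monad of $i_*\C$. There are maps $\sigma:\B^p\to\B^{p-1}(d)$ such that
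$$\partial\sigma+\sigma\partial=f\cdot\id.$$
\end{lemma}

\begin{proof}
Multiplication by $f$ is a natural transformation $\K\to\K(d)$ on $D^b(\PP^n)$, and it vanishes on $i_*\C$. So $f:\B\to\B(d)$ is zero in the derived category. The terms of $\mathcal Hom(\B,\B(d))$ are sums of line bundles of degree at least $-n$, and have no higher cohomology. Hence morphisms $\B\to\B(d)$ in the derived category are the same as homotopy classes of chain maps.
\end{proof}

The second lemma counts leading exponents, as in the theory of Okounkov bodies (see \cite{LM}).

\begin{lemma}\label{growth}
Let $Z\subset\PP^n$ be an irreducible variety of dimension $m$. For integers $t\geq1$ and $0\leq l\leq m$,
$$H_Z(tn+(t-1)l)\geq t^lH_Z(n).$$
\end{lemma}

\begin{proof}
Choose a smooth point of $Z$ and linear forms $\ell_0,\dots,\ell_m$ such that $\ell_0$ does not vanish there and the $y_i=\ell_i/\ell_0$ are local parameters. For a nonzero $g\in(S/I_Z)_j$, let $v(g)\in\mathbb N^m$ be the lexicographically least exponent in the expansion of $g/\ell_0^j$ in $k[[y_1,\dots,y_m]]$. Let $A_j$ be the set of these exponents.

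Gaussian elimination gives $|A_j|=H_Z(j)$. Moreover $A_i+A_j\subset A_{i+j}$, and $A_1$ contains $0$ and the unit vectors. Therefore $A_{tn+(t-1)l}$ contains all the vectors
$$ta+(b_1,\dots,b_l,0,\dots,0),\qquad a\in A_n,\quad 0\leq b_i\leq t-1.$$
These are pairwise distinct.
\end{proof}

To obtain parameter spaces of finite type, we keep only the parity of the cohomological degree.

\begin{definition}
A shape $\tau$ of rank $\rho$ is a bundle $\B=\B^{\rm ev}\oplus\B^{\rm odd}$ of rank $\rho$, where both summands are sums of line bundles $\sO(-j)$ with $0\leq j\leq n$. We denote by $W_\tau$ the space of odd endomorphisms of $\B$. We denote by $V_\tau$ the affine algebraic set of triples $(\partial,\sigma,f)$, with $\partial\in W_\tau$, $\sigma:\B\to\B(d)$ odd and $f\in S_d$, such that
\begin{equation}\label{eqs}
\partial^2=0,\qquad\partial\sigma+\sigma\partial=f\cdot\id.
\end{equation}
\end{definition}

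There are finitely many shapes of each rank. By Lemma \ref{homotopy}, every $\C\in D^b(X)$ gives a point of $V_\tau$ over $f$, for some shape of rank $\rho(\C)$.

\begin{proof}[Proof of Theorem \ref{large}]
Let $\tau$ have rank $\rho$. There are at most $\rho^2/4$ pairs consisting of an even and an odd line summand. Each pair contributes to $W_\tau$ either one form of degree between $1$ and $n$, or two constants. Hence
\begin{equation}\label{count}
\dim W_\tau\leq\frac{\rho^2}{4}\binom{2n}{n}.
\end{equation}
Let $Z$ be an irreducible variety of positive dimension, and let $W_{\tau,Z}$ be the space obtained by reducing all the entries modulo $I_Z$. Since $H_Z$ is nondecreasing and $H_Z(n)\geq2$, the same count gives
\begin{equation}\label{countZ}
\dim W_{\tau,Z}\leq\frac{\rho^2}{4}H_Z(n).
\end{equation}

\noindent(1) For $\partial\in W_\tau$ with $\partial^2=0$, let $Z(\partial)\subset\PP^n$ be the closed set where the fibre of $\partial$ is not exact. Let $P_{\tau,m}$ be the set of pairs $(\partial,f)$ which extend to a point of $V_\tau$ and have $\dim Z(\partial)=m$. It is constructible.

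By (\ref{eqs}), if $(\partial,f)\in P_{\tau,m}$, then $f$ vanishes on $Z(\partial)$. By Noether normalization, a variety of dimension $m$ imposes at least $\binom{d+m}{m}$ conditions on $S_d$. So
$$\dim P_{\tau,m}\leq\dim W_\tau+\dim S_d-\binom{d+m}{m}.$$
If $\rho$ and $m$ violate the inequality in (1), then (\ref{count}) shows that the image of $P_{\tau,m}$ in $S_d$ is not dense. There are finitely many such pairs $(\tau,m)$. We take $U$ disjoint from the closures of their images.

\medskip\noindent(2) Since $t^l\leq d^n$, only the finitely many shapes with $\rho^2<4d^n$ matter. For each of them, write $V_\tau$ as a finite union of smooth locally closed subvarieties. By generic smoothness (\cite{Ha}, III.10.7), we can shrink $U$ so that the part of each subvariety lying over $U$ is empty or smooth over $U$.

Let $(\partial,\sigma,f)\in V_\tau$ be the point given by $\C$, with $f\in U$. Every $g\in S_d$ is then the image of a tangent vector at this point. Differentiating (\ref{eqs}), we find $\partial'\in W_\tau$ and $\sigma'$ such that
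\begin{equation}\label{tangent}
g\cdot\id=\partial'\sigma+\sigma\partial'+\partial\sigma'+\sigma'\partial.
\end{equation}

Let $Z$ be an irreducible component of $\Supp\C$ of dimension $m$, and let $F$ be the fraction field of $S/I_Z$. We regard all our matrices of forms as endomorphisms of $F^\rho$. Since $Z$ lies in the support, $\partial$ is not exact on $F^\rho$. So there are a vector $w\in F^\rho$ and an $F$-linear form $\lambda$ with
$$\partial w=0,\qquad\lambda\partial=0,\qquad\lambda(w)=1.$$
Consider the $k$-linear map
$$\Phi:W_{\tau,Z}\to F,\qquad\Phi(\partial')=\lambda\bigl((\partial'\sigma+\sigma\partial')w\bigr).$$
If we apply (\ref{tangent}) to $w$ and then apply $\lambda$, the two terms containing $\sigma'$ vanish. We get $\Phi(\partial')=g$ in $F$. Thus the image of $\Phi$ contains $(S/I_Z)_d$. By Lemma \ref{growth} and (\ref{countZ}),
$$t^lH_Z(n)\leq H_Z(d)\leq\frac{\rho^2}{4}H_Z(n),$$
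and this proves (2).
\end{proof}

\begin{remark}
First order deformations of a general hypersurface are used in a related way by Mohan Kumar, Rao and Ravindra for ACM bundles of rank two (see \cite{KRR}). Here, restricting to a component of the support removes the entries of $\sigma'$, whose degrees are close to $d$. Only forms of degree at most $n$ are left.
\end{remark}

\section{The Conjecture of Brown and Walker}

For the statements about sheaves, and for Theorem \ref{smooth}, we use two known results. Let $R$ be a regular local ring of dimension $c$ containing $k$, and let $G$ be a bounded complex of finite free $R$-modules with nonzero homology of finite length. Then $G$ has total rank at least $2^c$ in each of these cases:
\begin{enumerate}
\item[(a)] $k$ has characteristic different from $2$, and the homology of $G$ lies in a single degree (Walker, \cite{Wa}, Theorem 1).
\item[(b)] $k$ has characteristic $2$ (VandeBogert, \cite{Va}; for modules see also \cite{VW}).
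\end{enumerate}
Localizing the Beilinson monad at the generic point of a component of the support of largest dimension, we obtain:

\begin{remark}\label{local}
Let $\C\neq0$ have support of dimension $m$. If $\C$ is a sheaf, or if $k$ has characteristic $2$, then $\rho(\C)\geq2^{n-m}$.
\end{remark}

We can now prove the main theorem. Its first two cases do not use this remark.

\begin{theorem}\label{main}
Let $X\subset\PP^n$ be a general hypersurface of degree $d$, and let $\C\in D^b(X)$ be nonzero. Then
$$\rho(\C)\geq2^{e+1}$$
in each of the following cases:
\begin{enumerate}
\item $k$ has characteristic zero and $d\geq96n$.
\item $k$ has any characteristic and $d\geq2^{19}n$.
\item $k$ has characteristic zero, $d\geq6n$ and $\C$ is a sheaf.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the equation of $X$ in the open set of Theorem \ref{large}. Let $m=\dim\Supp\C$ and $l=\lceil e/3\rceil$, so that $1\leq l\leq n/2$. By Corollary \ref{third} we may assume $m\geq l$.

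In the first case $64n+63l\leq96n\leq d$. Theorem \ref{large}(2) with $t=64$ gives
$$\rho(\C)\geq2\cdot8^l\geq2^{e+1}.$$

In the second case $d/l\geq2^{20}$. Since $e\leq3l$ and $n\leq2e+1\leq7l$, we have
$$\binom{d+m}{m}\geq\binom{d+l}{l}\geq\left(\frac dl\right)^l\geq4^{10l}\geq4^{e+n}.$$
As $\binom{2n}{n}\leq4^n$, Theorem \ref{large}(1) gives $\rho(\C)^2\geq4^{e+1}$.

In the third case, if $m<e$, then $n-m\geq e+1$ and Remark \ref{local} applies. If $m\geq e$, we use Theorem \ref{large}(2) with $t=4$ and with $e$ in place of $l$. This is allowed because $4n+3e\leq6n\leq d$, and it gives $\rho(\C)^2\geq4^{e+1}$.
\end{proof}

As the degree grows, the bound on a general hypersurface approaches the square of the conjectured one, up to a constant factor.

\begin{corollary}
Let $X\subset\PP^n$ be a general hypersurface of degree $d$, in any characteristic, and let $\C\in D^b(X)$ be nonzero.
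\begin{enumerate}
\item If $d\geq16^n$, then $\rho(\C)\geq2^n$. Equality holds if and only if $\C$ is a shift of the structure sheaf of a point.
\item For each $\gamma$ with $1<\gamma<2$ there is a constant $\kappa$, depending only on $\gamma$, such that $\rho(\C)\geq\gamma^n$ whenever $d\geq\kappa n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $m=\dim\Supp\C$.

\noindent(1) If $m\geq1$, Theorem \ref{large}(1) gives $\rho(\C)^2\geq4(d+1)/4^n>4^n$. If $m=0$, both assertions follow from Remark \ref{points}.

\noindent(2) We have $T(n,m)\geq\binom{2n}{n}\big/\bigl(2n\binom{2n}{m}\bigr)$. By Stirling's formula there are $\mu\in(0,1)$ and $n_0$, depending only on $\gamma$, such that $T(n,m)\geq\gamma^{2n}$ for $n\geq n_0$ and $m\leq\mu n$. Put
$$\kappa=\max(16^{n_0},16^{1/\mu}).$$
If $n<n_0$, we apply (1). If $n\geq n_0$ and $m\leq\mu n$, we apply Theorem \ref{small}. If $m>\mu n$, then
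$$\binom{d+m}{m}\geq\left(\frac dm\right)^m\geq\kappa^{\mu n}\geq16^n,$$
and Theorem \ref{large}(1) gives $\rho(\C)\geq2^{n+1}$.
\end{proof}

Finally, in exponentially large degree the Lefschetz theorem can take the place of genericity, provided that the local bound is available.

\begin{theorem}\label{smooth}
Let $X\subset\PP^n$ be any smooth hypersurface of degree $d\geq8^n$, and let $\C\in D^b(X)$ be nonzero. If $\C$ is a sheaf, or if $k$ has characteristic $2$, then $\rho(\C)\geq2^{e+1}$.
\end{theorem}

\begin{proof}
Let $Z$ be an irreducible component of $\Supp\C$ of largest dimension $m$. If $2m\leq n-1$, then $n-m\geq e+1$ and Remark \ref{local} applies. So assume $2m\geq n$.

The codimension $b=n-1-m$ of $Z$ in $X$ satisfies $2b<\dim X$. By the weak Lefschetz theorem in $\ell$-adic cohomology, the class of $Z$ is a multiple of $H^b$, where $H$ is the hyperplane class. Comparing degrees, it equals $(\deg Z/d)H^b$. The intersection number
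$$Z\cdot Z\cdot H^{n-1-2b}=\frac{(\deg Z)^2}{d}$$
on $X$ is an integer, so $\deg Z\geq\sqrt d$.

Now let $\B$ be the Beilinson monad of $i_*\C$, and let $L$ be a general linear space of dimension $n-m$. The cohomology of $\B_{|L}$ has finite support, and this support contains $\deg Z$ distinct points. Hence $h(L,\B_{|L})\geq\deg Z$. On the other hand $h(L,\sO(-j))\leq2^{n-1}$ for $0\leq j\leq n$. Therefore
$$2^{n-1}\rho(\C)\geq\deg Z\geq\sqrt d\geq2^{3n/2},$$
and so $\rho(\C)\geq2^{n/2+1}\geq2^{e+1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} A. A. Beilinson, \emph{Coherent sheaves on $\PP^n$ and problems of linear algebra}, Funct. Anal. Appl. 12 (1978), 214--216.

\bibitem{BEK} P. Borwein, T. Erd\'elyi and G. K\'os, \emph{Littlewood-type problems on $[0,1]$}, Proc. London Math. Soc. 79 (1999), 22--46.

\bibitem{BW} M. K. Brown and M. E. Walker, \emph{Ranks of matrix factorizations and sheaf cohomology}, arXiv:2412.01060.

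\bibitem{BGS} R.-O. Buchweitz, G.-M. Greuel and F.-O. Schreyer, \emph{Cohen--Macaulay modules on hypersurface singularities II}, Invent. Math. 88 (1987), 165--182.

\bibitem{EE} D. Eisenbud and D. Erman, \emph{Categorified duality in Boij--S\"oderberg theory and invariants of free complexes}, J. Eur. Math. Soc. 19 (2017), 2657--2695.

\bibitem{ES} D. Eisenbud and F.-O. Schreyer, \emph{Betti numbers of graded modules and cohomology of vector bundles}, J. Amer. Math. Soc. 22 (2009), 859--888.

\bibitem{Er} D. Erman, \emph{Matrix factorizations of generic polynomials}, arXiv:2112.08864.

\bibitem{Ha} R. Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{IW} S. B. Iyengar and M. E. Walker, \emph{Examples of finite free complexes of small rank and small homology}, Acta Math. 221 (2018), 143--158.

\bibitem{LM} R. Lazarsfeld and M. Musta\c t\u a, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 783--835.

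\bibitem{KRR} N. Mohan Kumar, A. P. Rao and G. V. Ravindra, \emph{Arithmetically Cohen--Macaulay bundles on hypersurfaces}, Comment. Math. Helv. 82 (2007), 829--843.

\bibitem{Sz} G. Szeg\H o, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc. Colloq. Publ. 23, 1975.

\bibitem{Va} K. VandeBogert, \emph{Carlsson's conjecture and the generalized total rank conjecture in characteristic two}, arXiv:2607.22844.

\bibitem{VW} K. VandeBogert and M. E. Walker, \emph{The total rank conjecture in characteristic two}, Duke Math. J. 174 (2025).

\bibitem{Wa} M. E. Walker, \emph{Total Betti numbers of modules of finite projective dimension}, Ann. of Math. 186 (2017), 641--646.

\end{thebibliography}

\end{document}
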